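\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theoremA}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frat}{Frat}

\title{Massey products and restricted ramification by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R32, 11R37, 20E06, 55S30}
\keywords{Restricted ramification, coproducts of pro-$p$ groups, ray class groups,
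Massey products, unipotent representations}

\begin{document}

\begin{abstract}
Hamza, Lim and Maire proved that certain pro-$p$ Galois groups with restricted
ramification and splitting are coproducts of local Galois groups, and have the strong
Massey vanishing property. We give a short proof of their theorem. The decomposition
comes from comparing the Kurosh index formula with the $p$-rank of a ray class group, and
needs no information on the relations of the global group. The vanishing of Massey
products comes from two explicit matrices.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Fix a prime $p$. The pro-$p$ Galois groups of local fields are known by generators and
relations, whereas their global counterparts seldom are. This leads one to ask:

\smallskip
\begin{center}
\textit{When is a Galois group with restricted ramification freely built from local ones?}
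\end{center}
\smallskip

When ramification is allowed at all primes above $p$, answers were given by
Wingberg~\cite{Wingberg}, Movahhedi~\cite{Movahhedi}, and Jaulent and Sauzet~\cite{JS}.

Such a decomposition reduces the study of Massey products to a local problem. Indeed, by
Dwyer~\cite{Dwyer}, a Massey product of characters vanishes exactly when these characters
form the superdiagonal of a unipotent representation. For the absolute Galois group of a
number field, Harpaz and Wittenberg~\cite{HW} showed that this happens whenever the
product is defined. The \emph{strong} Massey vanishing property asks that it happen as
soon as consecutive cup products are zero. It can fail for number
fields~\cite[Appendix]{GMT}, but Maire, Min\'a\v{c}, Ramakrishna and T\^an~\cite{MMRT}
established it for those without a primitive $p$-th root of unity. Hamza, Lim and
Maire~\cite{HLM} then obtained it for a family of groups with restricted ramification and
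splitting, by extending the above decompositions.

\subsection*{Results}
Our purpose is to simplify the proof of the main theorem of~\cite{HLM}.

Let $K$ be a number field with $r_1$ real and $r_2$ complex places. For disjoint finite
sets $S$ and $T$ of finite primes, write $G_S^T=\Gal(K_S^T/K)$, where $K_S^T$ is the
largest pro-$p$ extension of $K$ in which only primes of $S$ ramify and all primes of $T$
split completely. In particular, real places stay real. Put
\[
\delta_S=\sum_{v\in S,\ v\mid p}[K_v:\Q_p],\qquad r=r_S^T=\delta_S+1-(r_1+r_2+|T|).
\]
A prime $v$ is \emph{$m$-tame} if its norm $q_v$ is $1$ modulo $p^m$, and \emph{tame} if
it is $1$-tame. We assume $r\geq 1$. (For $r=0$, the hypothesis below says that $G_S^T$ is
trivial, and there is no prime to choose.)

\begin{theoremA}[{\cite[Theorem 1]{HLM}}]\label{theoA}
If $G_S^{T,ab}\simeq\Z_p^r$, then for infinitely many sets $N$ of $r$ tame primes the
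group $G_{S\cup N}^T$ has the strong Massey vanishing property and, when $r\geq2$, maps
onto the unitriangular group $\bU_{2r+1}(\F_p)$.
\end{theoremA}

We prove it in the stronger form given in~\cite[\S2.5]{HLM}. Let $\cG_v$ be the pro-$p$
absolute Galois group of $K_v$, and $\cF_v\simeq\Z_p$ its unramified quotient. A set $M$
of primes outside $S\cup T$ is \emph{maximal $(S,T)$-primitive} if its Frobenius elements
form a basis of the Frattini quotient of $G_S^T$. The other terms are recalled in
\S\ref{sec-def}.

\begin{theoremA}\label{theoB}
Assume that $G_S^{T,ab}\simeq\Z_p^r$. Let $M$ be a maximal $(S,T)$-primitive set, let
$m\geq1$, and let $N\subset M$ consist of $m$-tame primes. Then:
\begin{enumerate}
\item[$(i)$] the natural map
$\displaystyle \psi\colon\Big(\coprod_{v\in N}\cG_v\Big)\amalg
\Big(\coprod_{v\in M\setminus N}\cF_v\Big)\to G_{S\cup N}^T$ is an isomorphism;
\item[$(ii)$] every open subgroup of $G_{S\cup N}^T$ has the $m$-strong Massey vanishing
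property, and is free or has a mild quadratic presentation;
\item[$(iii)$] if $r\geq2$, the group $G_{S\cup N}^T$ maps onto $\bU_{r+|N|+1}(\Z/p^m)$.
\end{enumerate}
\end{theoremA}

Assertion $(ii)$ is the property called $(\mathcal P_m)$ in~\cite{HLM}. Our proof differs
from the original one in both of its main steps.

\smallskip
\emph{The decomposition.} In~\cite{HLM}, the Shafarevich--Koch bound on the number of
relations is used to show that a Schur multiplier vanishes. One then determines the
abelianization of $G_{S\cup N}^T$ and applies a criterion of Movahhedi. We replace all of
this by a count. The map $\psi$ is onto. Take a finite Galois subextension $L/K$ of degree
$k$, with $g$ primes above $N$. The corresponding subgroup of the coproduct needs
\emph{at most} $1+k(r-1)+g$ generators. Its image needs \emph{at least} as many, as one
sees by subtracting the $p$-rank of the global units from that of the local units. This
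forces $\psi$ to be injective. The model for this argument is Shafarevich's
proof~\cite{Sha}, by Schreier's formula, that the pro-$p$ absolute Galois group of a
$p$-adic field without a primitive $p$-th root of unity is free.

\smallskip
\emph{The Massey products.} For the local factors, \cite{HLM} combines strong Massey
vanishing for Demushkin groups, due to Min\'a\v{c} and T\^an~\cite[Proposition 4.1]{MT17}
(see also P\'al and Szab\'o~\cite[Theorem 3.5]{PS}), with the lifting theorem of Conti,
Demarche and Florence~\cite{CDF}. We use neither. A single formula gives the
representation over $\Z/p^m$, with no induction and no separate treatment of $p=2$ or of
zero characters.

\smallskip
What we do quote is classical, and is already needed in~\cite{HLM}: the existence of ray
class fields, the structure of local and global units, the presentation of tame local
Galois groups, the Chebotarev theorem, and the Kurosh subgroup theorem.
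Section~\ref{sec-group} contains the group theory, and Section~\ref{sec-arith} the
arithmetic.

\subsection*{Notations}\leavevmode

$\bullet$ Homomorphisms of pro-$p$ groups are continuous. Generators, presentations and
coproducts $\amalg$ are taken in the category of pro-$p$ groups.

$\bullet$ For a pro-$p$ group $\Gamma$, the Frattini subgroup is $\Frat(\Gamma)$, and
$d(\Gamma)=\dim_{\F_p}\Gamma/\Frat(\Gamma)$ is the least number of generators. For an
abelian group $A$ we put $d(A)=\dim_{\F_p}A/A^p$.

$\bullet$ The group $\bU_{n+1}(R)$ consists of the upper unitriangular matrices of size
$n+1$ over a ring $R$. Rows and columns are numbered from $0$ to $n$, and the
\emph{superdiagonal} of a matrix $C$ is $(C_{0,1},\dots,C_{n-1,n})$.

\section{Group Theory}\label{sec-group}

Throughout this section we fix $m\geq1$ and write $R=\Z/p^m$.

\subsection{Massey vanishing and mildness}\label{sec-def}
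We follow the terminology of~\cite[\S1]{HLM}.

\begin{defi}
A pro-$p$ group $\Gamma$ has the \emph{$m$-strong Massey vanishing property} if the
following holds for all $n\geq3$. Whenever $\chi_1,\dots,\chi_n\in H^1(\Gamma,\F_p)$
satisfy $\chi_i\cup\chi_{i+1}=0$ for $1\leq i<n$, some homomorphism
$\Gamma\to\bU_{n+1}(R)$ has superdiagonal congruent to $(\chi_1,\dots,\chi_n)$
modulo~$p$. The \emph{strong Massey vanishing property} is the case $m=1$.
\end{defi}

The equality $\chi\cup\chi'=0$ means that some continuous $h\colon\Gamma\to\F_p$ satisfies
$h(xy)=h(x)+h(y)+\chi(x)\chi'(y)$. In other words, $(\chi,\chi')$ is the superdiagonal of
a homomorphism $\Gamma\to\bU_3(\F_p)$, with corner entry $h$.

Given a relator $l$ in generators $x_1,\dots,x_d$, substitute $x_i=1+X_i$ and expand $l-1$
in $\F_p\langle\langle X_1,\dots,X_d\rangle\rangle$. Among the monomials of lowest degree
that occur, the lexicographically largest one, for $X_1<\dots<X_d$, is the \emph{leading
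monomial} of $l$. The following is a special case of a notion of Labute~\cite{Labute}.

\begin{defi}
A finite presentation is \emph{mild quadratic} if all leading monomials have the form
$X_jX_i$ with $j>i$, and no variable both begins one of them and ends one of them.
\end{defi}

\subsection{Tame local groups}\label{sec-local}
For a prime power $q\equiv1\pmod p$, set
\[
D_q=\langle\,\tau,\sigma\mid\tau\sigma=\sigma\tau^q\,\rangle .
\]
This is the pro-$p$ absolute Galois group of any local field with $q$ elements in its
residue field~\cite[Theorem 10.2]{Koch}; here $\sigma^{-1}$ lifts the Frobenius. An open
subgroup is the analogous group for a finite extension, so it is isomorphic to $D_{q'}$
for a power $q'$ of $q$.

\begin{prop}\label{prop-local}
If $q\equiv1\pmod{p^m}$, then $D_q$ has the $m$-strong Massey vanishing property.
\end{prop}

\begin{proof}
Let $\chi_1,\dots,\chi_n$ have zero consecutive cup products. Put $c=\binom q2$,
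$\alpha_i=\chi_i(\tau)$ and $\beta_i=\chi_i(\sigma)$. In a representation
$D_q\to\bU_3(\F_p)$ with superdiagonal $(\chi_i,\chi_{i+1})$, the corner entries of
$\tau\sigma$ and $\sigma\tau^q$ agree. This reads
\[
\alpha_i\beta_{i+1}=\beta_i\alpha_{i+1}+c\,\alpha_i\alpha_{i+1}.
\]
With $\gamma_i=\beta_i-(i-1)c\,\alpha_i$, it becomes
$\alpha_i\gamma_{i+1}=\gamma_i\alpha_{i+1}$. Let $a_i,b_i\in R$ be the Teichm\"uller lifts
of $\alpha_i,\gamma_i$. As this lift is multiplicative, $a_ib_{i+1}=b_ia_{i+1}$. Hence the
matrices $X$ and $Y$ with superdiagonals $(a_i)$ and $(b_i)$, and zeros elsewhere,
commute.

Let $f=(1+t)^q-1=t+ct^2+\cdots\in R[t]$. Identify row vectors with elements of
$R[t]/(t^{n+1})$. Let $J$ be the matrix of multiplication by $t$, whose $i$-th row is
$t^{i+1}$, and let $B\in\bU_{n+1}(R)$ be the matrix whose $i$-th row is $f^i$. Then
$B_{i-1,i}=(i-1)c$. Both $JB$ and $Bf(J)$ have $i$-th row $f^{i+1}$, so
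\[
(I+J)B=B(I+J)^q.
\]
For an upper triangular matrix $C$, define $C'$ by $C'_{i,j}=a_{i+1}\cdots a_j\,C_{i,j}$
for $i\leq j$. The map $C\mapsto C'$ is an endomorphism of the ring of upper triangular
matrices, and $J'=X$. Thus $(I+X)B'=B'(I+X)^q$. Since $Y$ commutes with $X$, the
assignment
\[
\tau\longmapsto I+X,\qquad \sigma\longmapsto(I+Y)B'
\]
respects the relation, and so defines a homomorphism from $D_q$ to the $p$-group
$\bU_{n+1}(R)$. The superdiagonal entries of these two matrices are $a_i$ and
$b_i+(i-1)c\,a_i$, which reduce to $\alpha_i$ and $\beta_i$.
\end{proof}

Conjugating a Jordan block to one of its powers by a substitution, as $B$ does, is a known
device; compare the unipotent representations of Min\'a\v{c} and T\^an in~\cite{MT15}.

\subsection{Coproducts}
We use the Kurosh subgroup theorem in the form due to Binz, Neukirch and Wenzel.

\begin{theo}[{\cite{BNW}, \cite[Theorem 4.2.1]{NSW}}]\label{kurosh}
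Let $\Delta$ be an open subgroup of index $k$ in a coproduct
$\Gamma=\Gamma_1\amalg\dots\amalg\Gamma_r$ of pro-$p$ groups, and let
$g_j=|\Delta\backslash\Gamma/\Gamma_j|$. Then $\Delta$ is the coproduct of a free pro-$p$
group of rank $1-k+\sum_j(k-g_j)$ and, for each $j$, of $g_j$ groups isomorphic to open
subgroups of $\Gamma_j$.
\end{theo}

\begin{prop}\label{prop-coprod}
Let $\Gamma=\Gamma_1\amalg\dots\amalg\Gamma_r$, where $\Gamma_j=D_{q_j}$ with
$q_j\equiv1\pmod{p^m}$ for $j\leq s$, and $\Gamma_j=\Z_p$ for $j>s$. Let $\Delta$, $k$ and
$g_j$ be as above. Then:
\begin{enumerate}
\item[$(i)$] $d(\Delta)\leq1+k(r-1)+g_1+\dots+g_s$;
\item[$(ii)$] $\Delta$ has the $m$-strong Massey vanishing property, and is free or has a
mild quadratic presentation;
\item[$(iii)$] if $r\geq2$, then $\Gamma$ maps onto $\bU_{r+s+1}(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\tau_j,\sigma_j$ for the generators of $\Gamma_j$ if $j\leq s$, and $\sigma_j$ for
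a generator if $j>s$.

$(i)$ Open subgroups of $\Gamma_j$ have two generators if $j\leq s$, and one otherwise.
Now add up the generators in Theorem~\ref{kurosh}.

$(ii)$ By Theorem~\ref{kurosh} and \S\ref{sec-local}, the group $\Delta$ is a coproduct of
the same kind as $\Gamma$, so we may assume $\Delta=\Gamma$. Characters
$\chi_1,\dots,\chi_n$ with zero consecutive cup products keep this property on each
$\Gamma_j$. There they lift to a homomorphism $\Gamma_j\to\bU_{n+1}(R)$, by
Proposition~\ref{prop-local} if $j\leq s$ and trivially if $j>s$. These maps extend to
$\Gamma$. The superdiagonal entries of the extension, taken modulo $p$, are characters
which agree with the $\chi_i$ on each factor, hence on $\Gamma$.

If $s=0$, then $\Gamma$ is free. Otherwise, number the generators so that
$x_{2j-1}=\tau_j$ and $x_{2j}=\sigma_j$ for $j\leq s$. The $j$-th relator expands as
\[
\tau_j\sigma_j\tau_j^{-q_j}\sigma_j^{-1}
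=1+X_{2j-1}X_{2j}-X_{2j}X_{2j-1}-\tbinom{q_j}{2}X_{2j-1}^2+(\text{degree}\geq3).
\]
Its leading monomial is $X_{2j}X_{2j-1}$, so the presentation is mild quadratic.

$(iii)$ For $1\leq i\leq r+s$, let $e_i$ be the identity matrix with an additional $1$ in
position $(i-1,i)$. These matrices generate $\bU_{r+s+1}(R)$ and have order $p^m$. Since
$r\geq2$, the matrices $e_j$ and $e_{r+j}$ commute. Hence $\sigma_j\mapsto e_j$
($j\leq r$) and $\tau_j\mapsto e_{r+j}$ ($j\leq s$) define a surjective homomorphism.
\end{proof}

\subsection{A criterion for isomorphism}
The following observation is the principle behind the argument of~\cite{Sha}.

\begin{lemm}\label{lemm-iso}
Let $\psi\colon\Gamma\to G$ be a surjection of finitely generated pro-$p$ groups. If
$d(\psi^{-1}(H))\leq d(H)$ for every open normal subgroup $H$ of $G$, then $\psi$ is
injective.
\end{lemm}

\begin{proof}
The subgroups $\Phi_0=\Gamma$ and $\Phi_{i+1}=\Frat(\Phi_i)$ are open and normal, and
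their intersection is trivial. Suppose that $\ker\psi\subset\Phi_i$, and put
$H=\psi(\Phi_i)$. Then $\Phi_i=\psi^{-1}(H)$, so the surjection
$\Phi_i/\Phi_{i+1}\to H/\Frat(H)$ is bijective by hypothesis. Thus
$\ker\psi\subset\Phi_{i+1}$, and we conclude by induction.
\end{proof}

\section{Arithmetic applications}\label{sec-arith}

\subsection{Notations and classical results}
Let $L/K$ be a finite extension. If $\Sigma$ is a set of primes of $K$, then $\Sigma_L$ is
the set of primes of $L$ above it. For a field $F$, put $\varepsilon(F)=1$ if $F$ contains
a primitive $p$-th root of unity, and $\varepsilon(F)=0$ otherwise. We need three textbook
facts (see~\cite[Chapters I, II and VI]{Neukirch}).

\begin{itemize}
\item[(a)] For a prime $w$ of $L$, the unit group $U_w$ of $L_w$ satisfies
$d(U_w)=[L_w:\Q_p]+\varepsilon(L_w)$ if $w\mid p$, and $d(U_w)=\varepsilon(L_w)$
otherwise. The subgroup $U_w^p$ is open.
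\item[(b)] If $L$ has $u$ infinite places, its group $E$ of $T_L$-units satisfies
$d(E)=u+|T_L|-1+\varepsilon(L)$.
\item[(c)] Let $\fm$ be a nonzero ideal of $\cO_L$ prime to $T_L$. Let $C_\fm$ be the ray
class group modulo $\fm$, divided by the classes of the primes in $T_L$. This finite group
is the Galois group of an abelian extension of $L$ which is unramified outside $\fm$, and
split at $T_L$ and at infinity. By the definition of $C_\fm$, the map $x\mapsto(x)$ gives
an exact sequence
\[
E\longrightarrow(\cO_L/\fm)^\times\longrightarrow C_\fm .
\]
\end{itemize}

\subsection{Generators of open subgroups}
The next bound uses no hypothesis on $G_S^T$. Note that $S\neq\emptyset$, because
$r\geq1$.

\begin{prop}\label{prop-rank}
Let $N$ be a finite set of tame primes outside $S\cup T$. Let $H$ be an open normal
subgroup of $G_{S\cup N}^T$, with index $k$ and fixed field $L$. Then
\[
d(H)\geq1+k(r-1)+|N_L|.
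\]
\end{prop}

\begin{proof}
Let $\fm$ be a power of the product of the primes $w\in S_L\cup N_L$, so large that the
units of each $L_w$ congruent to $1$ modulo $\fm$ are $p$-th powers. We have
$\varepsilon(L_w)=1$ on $N_L$, and $\varepsilon(L_w)\geq\varepsilon(L)$ on the nonempty
set $S_L$. So (a) gives
\[
d\big((\cO_L/\fm)^\times\big)=\sum_{w\in S_L\cup N_L}d(U_w)
\geq k\delta_S+\varepsilon(L)+|N_L|.
\]
The infinite places and the primes of $T$ split completely in $L/K$, so (b) gives
\[
d(E)=k(r_1+r_2+|T|)-1+\varepsilon(L).
\]
By (c), the class field of $C_\fm/C_\fm^p$ is an abelian $p$-extension of $L$, unramified
outside $S_L\cup N_L$ and split at $T_L$. So are its conjugates over $K$, and therefore it
lies in $K_{S\cup N}^T$. Thus $d(H)\geq d(C_\fm)$. Since $d$ does not increase on passing
to a subgroup of a finite abelian group, the exact sequence in (c) yields
\[
d(C_\fm)\geq d\big((\cO_L/\fm)^\times\big)-d(E)\geq1+k(r-1)+|N_L|. \qedhere
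\]
\end{proof}

\subsection{Proof of Theorems \ref{theoA} and \ref{theoB}}

\begin{proof}[Proof of Theorem~\ref{theoB}]
Put $G=G_{S\cup N}^T$, and let $\Gamma$ be the source of $\psi$. The map $\psi$ sends the
factor indexed by $v$ onto the decomposition group of a chosen prime above $v$. We have
$|M|=d(G_S^T)=r$ and $\cG_v\simeq D_{q_v}$ for $v\in N$. So $\Gamma$ is as in
Proposition~\ref{prop-coprod}, with $s=|N|$.

A character $G\to\F_p$ which vanishes on $\psi(\Gamma)$ is unramified at $N$, so it
factors through $G_S^T$. It kills the Frobenius elements of $M$, so it is zero. Hence
$\psi$ is surjective, by the Burnside basis theorem.

Let $H$ be an open normal subgroup of $G$, with index $k$ and fixed field $L$, and put
$\Delta=\psi^{-1}(H)$. For $v\in N$, the set $\Delta\backslash\Gamma/\cG_v$ is the set of
cosets of a decomposition group at $v$ in $\Gal(L/K)$. It thus has one element for each
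prime of $L$ above $v$. Propositions~\ref{prop-coprod}$(i)$ and~\ref{prop-rank} now give
\[
d(\Delta)\leq1+k(r-1)+|N_L|\leq d(H).
\]
By Lemma~\ref{lemm-iso}, $\psi$ is an isomorphism. Assertions $(ii)$ and $(iii)$ follow
from the corresponding assertions of Proposition~\ref{prop-coprod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoA}]
Let $F$ be the fixed field of $\Frat(G_S^T)$, so that $\Gal(F/K)\simeq\F_p^r$. As
$[K(\zeta_p):K]$ is prime to $p$, a basis of $\Gal(F/K)$ lifts to
$\Gal(F(\zeta_p)/K(\zeta_p))$. By the Chebotarev theorem, each of these $r$ lifts is the
Frobenius of infinitely many primes of $K$ outside $S\cup T$ and prime to $p$. Such primes
split in $K(\zeta_p)$, so they are tame. Choose one for each lift, and apply
Theorem~\ref{theoB} to the resulting set $M$, with $N=M$ and $m=1$.
\end{proof}

\begin{rema}
In~\cite[\S2.5]{HLM} the hypotheses are that $G_S^{T,ab}$ is torsion-free, and that the
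map $\varphi_S^T$ from the $T$-units to the local units at $S$ is injective after pro-$p$
completion. By class field theory, the $\Z_p$-rank of $G_S^{T,ab}$ is that of the cokernel
of $\varphi_S^T$, which is then $r$. So $G_S^{T,ab}\simeq\Z_p^r$, and Theorem~\ref{theoB}
applies.
\end{rema}

\subsection{Unipotent quotients over $\Z/p^m$}
We finish by recovering the second theorem in the introduction of~\cite{HLM}, with the
choice of primes made in~\cite[\S2.6]{HLM}.

\begin{coro}
Let $p$ be odd, and assume that $G_S^{T,ab}\simeq\Z_p^r$ with $r\geq2$. For each $m\geq1$,
the group $G_{S\cup N}^T$ maps onto $\bU_{2r}(\Z/p^m)$ for infinitely many sets $N$ of
$r-1$ tame primes.
\end{coro}

\begin{proof}
Keep the field $F$ of the previous proof. Since $K(\zeta_{p^m})/K$ is cyclic, the image of
$\Gal(F(\zeta_{p^m})/K(\zeta_{p^m}))$ in $\Gal(F/K)$ has dimension at least $r-1$. The
Chebotarev theorem gives infinitely many sets $N$ of $r-1$ primes outside $S\cup T$ which
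are $m$-tame and have independent Frobenius elements in $\Gal(F/K)$. Add one prime to get
a maximal $(S,T)$-primitive set $M$, and apply Theorem~\ref{theoB}$(iii)$.
\end{proof}

Take for $S$ the set of all primes above $p$, and $T=\emptyset$, so that $r=r_2+1$. The
Leopoldt conjecture says that $G_S^{T,ab}$ has $\Z_p$-rank $r_2+1$, and the conjecture of
Gras~\cite[Conjecture 8.11]{Gras} says that it is torsion-free for large $p$. Under these
conjectures, for $r_2\geq1$ and $p$ large, we obtain quotients $\bU_{2r_2+2}(\Z/p^m)$ with
$r_2$ tame primes. This contains~\cite[Theorem 2]{HLM}.

\end{document}
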